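\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1}\ \textit{#2}\par\medskip}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{Complete targeted mixing in a randomly modulated array of vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A suitable periodic forcing of a chain of alternating vortices confines tracers
between exact barriers. Simulations suggest that it mixes the whole confined
cell in some windows of amplitude and frequency. We prove that, when the
amplitude is redrawn at random at each cycle, the barriers stay exact and the
whole cell is mixed exponentially fast. An arbitrarily small jitter suffices
throughout the parameter range studied numerically, including the regimes with
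large islands. For frequencies above $1/2$ and bounded amplitudes taking
infinitely many values, the necessary and sufficient condition is that a Bessel
function of the amplitude has nonzero mean. For weak forcing any nonconstant
random amplitude works, even one coin toss per cycle. The mixing rate is then at
least a constant times the variance of the amplitude, and this order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A time-dependent laminar flow can stir a fluid by chaotic advection
\cite{Aref}. Two effects limit the use of this mechanism. The forcing usually
breaks the separatrices which kept the fluid in place, and it usually leaves
regular islands which do not mix. Both occur in the chain of vortices
\cite{Solomon} with stream function
\[
\Psi_0(x,y)=\sin x\sin y,\qquad 0\le y\le\pi .
\]
Targeted mixing, introduced by Benzekri \textit{et al.}\ \cite{Benzekri} and
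developed by Bachelard \textit{et al.}\ \cite{Bachelard}, aims at removing both
effects. These authors add a shear to a lateral oscillation
$\epsilon\sin\omega t$ so that every second separatrix survives as an exact
barrier. Their evidence for complete mixing between the barriers is numerical.
It concerns only part of the range $(\omega,\epsilon)\in[0.6,2.2]\times[0,2.2]$
explored in Ref.~\cite{Bachelard}, and islands are found in the rest.

Exponential mixing has since been proved for a periodic flow made of piecewise
linear shears \cite{ELM} and for several smooth random flows
\cite{BBPS,BCZG,Cooperman}. The random case rests on the motion of pairs of
tracers \cite{DKK}. The model closest to ours is that of Navarro-Fern\'andez and
Seis \cite{NFS}, a cellular flow on the torus translated in both directions by a
Brownian motion. It has no barriers, and its noise must exceed a threshold. Liu
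and Shi \cite{LiuShi} obtain an explicit but very small rate for a randomized
standard map with strong kicks. DeWitt and Dolgopyat \cite{DD1,DD2} allow
discrete noise, on closed manifolds where every tangent or cotangent direction is
expanded on average. That hypothesis fails in a cell bounded by barriers, because
the corners are common fixed points with common invariant directions. To our
knowledge, none of these works gives the sharp mixing time of a weakly and
randomly perturbed integrable flow.

In this paper we keep the waveform and the barriers of Ref.~\cite{Bachelard} and
let only the amplitude vary from one cycle to the next. We prove that the cell is
then mixed completely and exponentially fast, however small the variation. For
weak centered forcing we also find the order of the mixing time. The proof uses
microlocal defect measures \cite{Gerard,Tartar}, together with the principle that
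a spectral gap can fail only in the presence of an invariant measure on
directions or an invariant state \cite{Furstenberg,Bekka}. Pseudodifferential
operators were applied to random mixing in Refs.~\cite{BFPS,DD2}. Our weight at
the barriers is in the spirit of Lyapunov--Poincar\'e inequalities \cite{BCG} and
of the treatment of common saddles in Ref.~\cite{Cooperman}.

In Sec.~\ref{sec:strategy} we define the forcing, state the results, and reduce
the main estimate to two properties of the linear response of the steady flow. In
Sec.~\ref{sec:achieve} we establish these properties, deduce the mixing regimes,
and draw a consequence for periodic protocols.

\section{A strategy for complete mixing between two barriers}
\label{sec:strategy}

\subsection{Modulating the forcing while keeping the barriers}

A stream function $K$ generates the velocity field
$X_K=(-\partial_yK,\partial_xK)$. Let $T=2\pi/\omega$. Given amplitudes
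$a_1,a_2,\dots$ and a constant $b_0$, set
\[
\Phi(t)=a_n\sin\omega t\quad\text{for }(n-1)T\le t\le nT,\qquad
b(t)=b_0+\int_0^t\sin\Phi(s)\,ds,
\]
and consider
\begin{equation}
\Psi_c(x,y,t)=\sin[x+\Phi(t)+b(t)\cos y]\sin y. \label{psic}
\end{equation}
Since $\sin\Phi$ has zero mean over each cycle, $b(nT)=b_0$ for all $n$. The
velocity is continuous in time and analytic in space. For $a_n\equiv\epsilon$,
with $b_0$ chosen so that $b$ has zero mean, Eq.~(\ref{psic}) is the controlled
stream function of Ref.~\cite{Bachelard}.

As in that work, we take $x+b(t)\cos y$ as a new abscissa, again called $x$. The
equations of motion become
\begin{equation}
\dot x=-[\sin(x+\Phi)-\sin\Phi]\cos y,\qquad \dot y=\cos(x+\Phi)\sin y .
\label{motion}
\end{equation}
Their stream function is
\begin{equation}
\Psi_0\cos\Phi-E\sin\Phi,\qquad E=(1-\cos x)\sin y. \label{H}
\end{equation}
For every sequence of amplitudes, the cell $D=(0,2\pi)\times(0,\pi)$ and its
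barriers $\Gamma=\{0,2\pi\}\times[0,\pi]$ are therefore invariant.

We view $\overline D$ as a subset of the torus
$M=\mathbb{R}^2/(4\pi\mathbb{Z})^2$ and write $z=(x,y)$. One cycle of amplitude
$a$ defines an area-preserving diffeomorphism $F_a$ of $M$, real analytic in
$(a,z)$. For a word $\ba=(a_1,\dots,a_n)$ put
$F_\ba=F_{a_n}\circ\dots\circ F_{a_1}$. A dye concentration $g_0$, always taken
with zero mean on $D$, becomes $g_n=g_0\circ F_\ba^{-1}$ after $n$ cycles.

Let $\psi_k\propto\cos(k_1x/2)\cos(k_2y)$ be the normalized Neumann
eigenfunctions of $D$, with eigenvalues $\lambda_k=k_1^2/4+k_2^2$. We set
\[
\|g\|_s^2=\sum_{k\ne0}\lambda_k^{s}\,|\langle g,\psi_k\rangle|^2,\qquad
\mathcal{M}_n=\sup_{g_0}\frac{\|g_n\|_{-1}}{\|g_0\|_1}.
\]
Thus $\|g\|_0$ and $\|g\|_1$ are the $L^2$ norms of $g$ and $\nabla g$, and
$\|g\|_{-1}$ is the usual mix-norm.

From now on the $a_n$ are independent, with a common compactly supported law
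$\nu$ of variance $\sigma^2$. We say that the cell is \textit{exponentially
mixed}, with constants $C,\gamma>0$, if for all $n$ and all $g_0\in L^2(D)$ of
zero mean,
\begin{equation}
\Ex\|g_n\|_{-1}\le Ce^{-\gamma n}\|g_0\|_0,\qquad
\Ex\mathcal{M}_n\le Ce^{-\gamma n}. \label{mix}
\end{equation}
The Borel--Cantelli lemma then gives $\mathcal{M}_n=O(e^{-\gamma n/2})$ almost
surely. Almost every sequence of amplitudes thus mixes all dyes at once. Below,
$J_0$ is the Bessel function of order zero.

\stmt{Theorem 1.}{Let $\omega>1/2$ and suppose that the support of $\nu$ is an
infinite set. The cell is exponentially mixed if and only if
$\Ex J_0(a_1)\neq0$.}

The first zero of $J_0$ exceeds $2.4$. Hence Theorem 1 gives exponential mixing
at every point $(\omega,\epsilon)$ of the range explored in
Ref.~\cite{Bachelard}, with $\nu$ uniform on $[\epsilon-\delta,\epsilon+\delta]$
and any $0<\delta\le0.2$.

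\stmt{Theorem 2.}{Let $\omega>1/2$. There are $\epsilon_0,c,C>0$, depending only
on $\omega$, such that for every law $\nu$ on $[-\epsilon_0,\epsilon_0]$ with
$\sigma>0$ the bounds (\ref{mix}) hold with this $C$ and with
\[
\gamma=c\,\sigma^2 .
\]
If moreover $\nu$ has zero mean, the dye $g_0=\Psi_0$ satisfies
$\Ex\|g_n\|_{-1}\ge c$ for all $n\le c/\sigma^2$.}

For example, if $a_n=\pm\epsilon$ according to a fair coin, the number of cycles
needed to reach a fixed small tolerance is of exact order $\epsilon^{-2}$.

\subsection{Two-point analysis}

Tracers can linger near the barriers. To control this we use the weight
\[
W=-\log\left[\sin(x/2)\cos^2(y/2)\right],
\]
which is nonnegative and integrable on $D$. Equations~(\ref{motion}) give
\[
\dot W=\cos(x/2)\cos(x/2+\Phi)\cos y+(1-\cos y)\cos(x+\Phi).
\]
The right side is smooth on $\overline D$, is at most $3$ in modulus, and equals
$\cos\Phi$ on $\Gamma$. So for a word of length $j$, the function
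$d_\ba=W\circ F_\ba^{-1}-W$ extends to $\overline D$, continuously in $(\ba,z)$,
and $|d_\ba|\le3Tj$. For a single cycle,
\begin{equation}
\int_Dd_a=0,\qquad
d_a|_\Gamma=-\int_0^T\cos(a\sin\omega t)\,dt=-TJ_0(a). \label{drift}
\end{equation}
When $\Ex J_0(a_1)<0$, we replace $\cos^2(y/2)$ by $\sin^2(y/2)$ in $W$. This
changes $1-\cos y$ into $-(1+\cos y)$ in $\dot W$. It reverses the sign of
$d_a|_\Gamma$ and keeps the other properties.

Let $U_\ba f=f\circ F_\ba$ and $\bU_\ba=U_\ba\otimes U_\ba$. These operators are
unitary. The motion of two tracers is described by $P=\Ex\,\bU_{a_1}$ on
$L^2(D\times D)$, whose norm we denote by $\|\cdot\|$. Write
$f^\oplus(z,z')=f(z)+f(z')$. For $\beta>0$, the operator
$Q=e^{\beta W^\oplus}Pe^{-\beta W^\oplus}$ satisfies
\begin{equation}
Q^jv=\Ex\,\bU_\ba\bigl(e^{\beta d_\ba^\oplus}v\bigr),\qquad
\|Q\|\le e^{6T\beta}, \label{Q}
\end{equation}
where $\ba$ has length $j$. It preserves the subspace
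\[
\mathcal{H}_\beta=\Bigl\{v\in L^2(D\times D):
\iint e^{-\beta W^\oplus}v=0\Bigr\}.
\]

We treat both theorems together, using a large integer $m$. In \textit{case I},
$\nu$ is any law on $[-1/m,1/m]$ with $\sigma>0$. In \textit{case II}, $\nu$ is
one fixed law with infinite support and $\Ex J_0(a_1)\ne0$.

\stmt{Proposition.}{Let $\omega>1/2$. In either case, if $m$ is large enough and
$\beta=\sigma^2/m$, then for every $v\in\mathcal{H}_\beta$ there is
$j\in\{1,\dots,m\}$ such that $\|Q^jv\|\le e^{-j\beta/m}\|v\|$. In case I the
threshold for $m$ depends only on $\omega$.}

The proof depends on the linear response of the steady flow. Let $G^t$ be the
flow of $\Psi_0$, so that $F_0=G^T$. By Eq.~(\ref{H}) and variation of constants,
\begin{equation}
\partial_aF_a|_{a=0}=DF_0\,X_Y,\qquad
Y=-\int_0^T\sin\omega t\;E\circ G^t\,dt. \label{Y}
\end{equation}
For $j\ge1$, let $X_j$ be the field with stream function $Y\circ F_0^{-j}$. It is
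the image of $X_Y$ under $F_0^j$. Since $Y=0$ on $\partial D$, its flow preserves
$D$. In Sec.~\ref{sec:rigid} we prove the following for $\omega>1/2$.

\begin{itemize}
\item[(R1)] A function in $L^2(D\times D)$ which is invariant under the flows of
all the $X_j$, acting on both variables simultaneously, is constant.
\item[(R2)] A finite measure on the bundle of tangent lines over $\overline D$
which is invariant under the flows of all the $X_j$ is carried by the fibers over
$\Gamma$.
\end{itemize}

\subsection{Limits of slowly decaying functions}

Here we deduce the Proposition from (R1) and (R2). Let $\mathcal{P}$ be the
algebra of classical pseudodifferential operators of order zero on $M$. We use
three standard facts \cite{Seeley,Hormander}.

\begin{itemize}
\item[(i)] The norm closure $\mathcal{A}$ of $\mathcal{P}$ on $L^2(M)$ is a
separable $C^*$-algebra. It contains the multiplications by continuous functions
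and the ideal $\mathcal{K}$ of compact operators. The principal symbol
$B\mapsto s_B$ identifies $\mathcal{A}/\mathcal{K}$ with the continuous functions
on the cosphere bundle $S^*M$.
\item[(ii)] Conjugation by a diffeomorphism $F$ preserves $\mathcal{P}$ and
transports symbols by the lift $\widehat F$ of $F$ to $S^*M$.
\item[(iii)] If $B\in\mathcal{P}$ and $Z,Z'$ are smooth vector fields, then
$[B,Z]$ and $[[B,Z],Z']$ lie in $\mathcal{P}$. Their norms are bounded in terms
of $B$ and finitely many derivatives of $Z$ and $Z'$.
\end{itemize}

Put $\tau_\ba B=U_\ba^{-1}BU_\ba$. We have $\partial_{a_i}U_\ba=Z_iU_\ba$ for
vector fields $Z_i$ depending smoothly on $\ba$, and so
$\partial_{a_i}\tau_\ba B=\tau_\ba[B,Z_i]$ on smooth functions. Differentiating
again and using (iii), we see that for $B\in\mathcal{P}$ the map
$\ba\mapsto\tau_\ba B$ is $C^1$ in operator norm, with locally Lipschitz
derivative. The same holds for conjugation by a smooth area-preserving flow. For
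words of length $j$, Eq.~(\ref{Y}) gives
\begin{equation}
\partial_{a_1}\tau_\ba B\,|_{\ba=0}=\tau_0[B,X_Y]=[\tau_0B,X_j]. \label{der}
\end{equation}

\medskip\noindent\textit{Proof of the Proposition.} Suppose that it fails. Along
a sequence $m\to\infty$ there are then laws $\nu_m$, numbers
$\beta_m=\sigma_m^2/m\to0$ and unit vectors $v_m\in\mathcal{H}_{\beta_m}$ with
\begin{equation}
\|Q^jv_m\|>e^{-j\beta_m/m}\qquad\text{for all }1\le j\le m. \label{slow}
\end{equation}

\textit{Step 1: two consequences of slow decay.} Let
$V_\ba=\bU_\ba(e^{\beta_md^\oplus_\ba}v_m)$ and $\bar d_m=\int d_a\,d\nu_m(a)$.
For $j=1$, Eqs.~(\ref{Q}) and (\ref{slow}) give
\[
e^{-2\beta_m/m}<\Ex\|V_{a_1}\|^2
=1+2\beta_m\iint\bar d_m^{\,\oplus}|v_m|^2+O(\beta_m^2).
\]
Hence
\begin{equation}
\liminf_m\iint\bar d_m^{\,\oplus}|v_m|^2\ge0. \label{nodrift}
\end{equation}
For fixed $j$ and large $m$,
\[
\Ex\|V_\ba-Q^jv_m\|^2=\Ex\|V_\ba\|^2-\|Q^jv_m\|^2
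\le e^{12Tj\beta_m}-e^{-2j\beta_m/m}=O(\beta_m).
\]
Also $\|V_\ba-\bU_\ba v_m\|=O(\beta_m)$. If $\ba$ and $\ba'$ both have law
$\nu_m^{\otimes j}$, with any coupling, it follows that
\begin{equation}
\Ex\|\bU_\ba v_m-\bU_{\ba'}v_m\|^2\le C_j\,\sigma_m^2/m. \label{almost}
\end{equation}

\textit{Step 2: the limit seen by one tracer.} Extend $v_m$ by zero to
$M\times M$ and put $\ell_m(B)=\langle(B\otimes1)v_m,v_m\rangle$. Along a
subsequence, $\ell_m$ converges pointwise on $\mathcal{A}$ to a positive
functional $\ell$ with $\ell(1)=1$. Its restriction to $\mathcal{K}$ is
$B\mapsto\tr(RB)$ for a trace class operator $R\ge0$. If $K_N$ are orthogonal
projections of finite rank increasing to the identity, then
\[
\ell(B)-\tr(RB)=\lim_N\ell\bigl((1-K_N)B(1-K_N)\bigr).
\]
This difference is therefore a positive functional vanishing on $\mathcal{K}$. By
(i), there is a unique decomposition
\begin{equation}
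\ell(B)=\tr(RB)+\int_{S^*M}s_B\,d\mu \label{dec}
\end{equation}
with $\mu$ a finite positive measure. Since $v_m$ vanishes outside $D\times D$,
the kernel of $R$ lies in $L^2(D\times D)$ and $\mu$ lies over $\overline D$. By
(ii), the two components of $\ell\circ\tau_\ba$ are $U_\ba RU_\ba^{-1}$ and
$(\widehat F_\ba^{-1})_*\mu$.

\textit{Step 3: invariance of the limit.} Fix $j$ and $B\in\mathcal{P}$. Let
$\Lambda_m(\ba)=\ell_m(\tau_\ba B)$ and $\Lambda(\ba)=\ell(\tau_\ba B)$. We claim
that $\partial_{a_1}\Lambda(0)=0$. Since
$\Lambda_m(\ba)=\langle(B\otimes1)\bU_\ba v_m,\bU_\ba v_m\rangle$,
Eq.~(\ref{almost}) yields
\begin{equation}
\Ex|\Lambda_m(\ba)-\Lambda_m(\ba')|^2\le4C_j\|B\|^2\sigma_m^2/m. \label{Lam}
\end{equation}

In case I, obtain $\ba'$ from $\ba$ by redrawing its first letter independently.
The derivatives of the $\Lambda_m$ are uniformly Lipschitz near $0$, so
\[
\Lambda_m(\ba)-\Lambda_m(\ba')
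=(a_1-a_1')\left[\partial_{a_1}\Lambda_m(0)+O(1/m)\right].
\]
Now $\Ex(a_1-a_1')^2=2\sigma_m^2$, so the variance cancels in Eq.~(\ref{Lam}) and
$\partial_{a_1}\Lambda_m(0)=O(m^{-1/2})$. By Eq.~(\ref{der}) these derivatives
converge to $\partial_{a_1}\Lambda(0)$, which proves the claim.

In case II, take $\ba$ and $\ba'$ independent. By Eq.~(\ref{Lam}), dominated
convergence and continuity, $\Lambda$ is constant on
$(\operatorname{supp}\nu)^j$. This holds for every $B\in\mathcal{P}$, so both
components of $\ell\circ\tau_\ba$ are constant on that set. They are determined
by the numbers
\[
\bigl\langle R(\chi_1\circ F_\ba^{-1}),\chi_2\circ F_\ba^{-1}\bigr\rangle,
\qquad\int\chi_3\circ\widehat F_\ba^{-1}\,d\mu,
\]
where the $\chi_i$ are trigonometric polynomials on $M$ or on
$S^*M=M\times S^1$. These numbers are real analytic in $\ba\in\mathbb{R}^j$. The
support of $\nu$ has an accumulation point, so the identity theorem, applied to
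one variable at a time, makes them constant on $\mathbb{R}^j$. Thus $\Lambda$ is
constant and the claim follows. It does not matter whether $0$ belongs to the
support of $\nu$.

As $\tau_0$ is a bijection of $\mathcal{P}$, the claim and Eq.~(\ref{der}) give
$\ell([B,X_j])=0$ for all $B\in\mathcal{P}$ and $j\ge1$. Applying this to
$e^{-tX_j}Be^{tX_j}$ and integrating in $t$, we find that $\ell$ is invariant
under the flow of each $X_j$. By uniqueness in Eq.~(\ref{dec}), so are $\mu$ and
the kernel of $R$.

\textit{Step 4: the contradiction.} Let $\Pi$ be the orthogonal projection onto
the multiples of the indicator of $D$. By (R1), $R=q\Pi$, where
\[
q=\ell(\Pi)=\lim_m\|(\Pi\otimes1)v_m\|^2\in[0,1].
\]
The measure $\mu$ has mass $1-q$. The map sending a covector to its kernel
commutes with all diffeomorphisms, so (R2) shows that $\mu$ lies over $\Gamma$.

The functions $\bar d_m$ converge uniformly to a function $\bar d$, equal to
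$d_0$ in case I and to $\Ex d_{a_1}$ in case II. By Eq.~(\ref{drift}) and the
choice of $W$, it has zero mean on $D$ and equals a constant $-\kappa<0$ on
$\Gamma$. Equation~(\ref{dec}) now gives
\[
\lim_m\iint\bar d_m(z)\,|v_m(z,z')|^2=-\kappa(1-q).
\]
Along a further subsequence, the same argument applies to the second variable,
with a number $q'$ in place of $q$. Equation~(\ref{nodrift}) forces $q=q'=1$.
Therefore $\|v_m-(\Pi\otimes\Pi)v_m\|\to0$. But $v_m\in\mathcal{H}_{\beta_m}$, so
\[
\Bigl|\iint v_m\Bigr|=\Bigl|\iint(1-e^{-\beta_mW^\oplus})v_m\Bigr|
\le\|1-e^{-\beta_mW^\oplus}\|\to0 .
\]
Hence $(\Pi\otimes\Pi)v_m\to0$, which contradicts $\|v_m\|=1$.\fin

\section{Achieving complete mixing in the array of vortices}
\label{sec:achieve}

Let $D^*=\{z\in D:0<|\Psi_0(z)|<1\}$. It consists of two annuli of closed
streamlines. The rest of $D$ is the separatrix $x=\pi$ and the two vortex
centers. On each annulus we use action-angle variables $(I,\theta)$, in which
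\[
G^t(I,\theta)=(I,\theta+t\Omega(I)),\qquad
X_K=K_I\partial_\theta-K_\theta\partial_I .
\]
Subscripts $I$ and $\theta$ denote derivatives, and $\langle f\rangle$ is the
average of $f$ over $\theta$.

\subsection{Response of a closed streamline}

The main difficulty is that resonant streamlines are dense, and a degenerate
periodic orbit on any one of them could violate (R2). The second part of the next
lemma treats all resonances at once.

\stmt{Lemma.}{On $D^*$ we have $d\Omega/dI\ne0$. If $\omega>1/2$, then $Y_\theta$
and $Y_{\theta\theta}$ have no common zero in $D^*$.}

\noindent\textit{Proof.} On the streamline $\Psi_0=h$, put $k=\sqrt{1-h^2}$. The
function $w=\cos y$ satisfies $\dot w^2=(1-w^2)(k^2-w^2)$. The period is thus
\[
L=\frac{2\pi}{|\Omega|}=4\int_0^{\pi/2}\frac{ds}{\sqrt{1-k^2\sin^2s}} .
\]
It has $dL/dk>0$, which proves the first statement. Moreover $L>2\pi>T/2$ when
$\omega>1/2$.

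We next show that $(E,\dot E)$ describes a strictly convex curve, once per
period. Direct computation gives $\dot E=-E\cos y$ and $E^2+h^2=2E\sin y$. Hence
\[
\dot E^2=S(E),\qquad S(E)=E^2-\tfrac14(E^2+h^2)^2 .
\]
The roots of $S$ are $\pm1\pm k$, and $E>0$, so $1-k\le E\le1+k$. The pair
$(E,\dot E)$ determines $\cos y$ and then $\cos x$. It therefore determines the
point of the streamline, which is mapped homeomorphically onto the oval
$\dot E=\pm\sqrt{S(E)}$, $E>0$. For $1-k<E<1+k$,
\[
\frac{4(\sqrt S)''}{\sqrt S}=\Bigl(\sum r_i\Bigr)^2-2\sum r_i^2,
\]
where
\[
r_1=\frac1{E-1+k},\quad r_2=\frac1{E+1-k},\quad
r_3=\frac1{E+1+k},\quad r_4=\frac1{E-1-k}.
\]
Here $r_1,r_2,r_3>0$ and $r_3+r_4<0$. Thus $r_4<\sum r_i<r_1+r_2$, and
\[
\Bigl(\sum r_i\Bigr)^2<\max\{r_4^2,(r_1+r_2)^2\}\le2\sum r_i^2 .
\]
So $\sqrt S$ is strictly concave and the oval is strictly convex.

Suppose now that $Y_\theta=Y_{\theta\theta}=0$ at $z$. Write
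$E(t)=E(G^{t+T/2}z)$. Then
\[
Y(G^sz)=\int_{-T/2}^{T/2}\sin\omega t\;E(t+s)\,dt .
\]
The first two derivatives in $s$ vanish at $s=0$. Integrating by parts, we find
that $\cos\omega t$ is orthogonal to $E$ and $\dot E$ on $[-T/2,T/2]$. It is also
orthogonal to the constants. Let $\rho$ be the $L$-periodization of
$\mathbf{1}_{|t|<T/2}\cos\omega t$. For every affine function $\alpha$ on the
plane,
\begin{equation}
\int_{-L/2}^{L/2}\rho(t)\,\alpha\bigl(E(t),\dot E(t)\bigr)\,dt=0. \label{orth}
\end{equation}

The function $\rho$ is even, so take $0\le t\le L/2$. Since $L>T/2$, only the
translates $t$ and $t-L$ can contribute to it. If $t<L-T/2$, then
$\rho(t)=\mathbf{1}_{t<T/2}\cos\omega t$. If $t>L-T/2$, then $L<T$ and
\[
\rho(t)=2\cos(\omega L/2)\cos[\omega(L/2-t)]<0,
\]
because $\pi/2<\omega L/2<\pi$ and $0\le\omega(L/2-t)<\pi/2$. Put
$t_0=\min(T/4,L-T/2)$, which lies in $(0,L/2)$. We have shown that $\rho>0$ for
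$|t|<t_0$ and that $\rho\le0$ almost everywhere on the rest of the period.

Choose $\alpha$ vanishing on the chord of the oval through the points
$t=\pm t_0$. By strict convexity, we can take it positive on the arc $|t|<t_0$
and negative on the other arc. The integral (\ref{orth}) is then positive, a
contradiction.\fin

In particular, $Y$ is not constant on any closed streamline. Hence
$\langle Y_\theta^2\rangle>0$ and $\langle Y_{\theta\theta}^2\rangle>0$ on $D^*$.

\subsection{Excluding invariant structures}\label{sec:rigid}

Write $f^{[j]}=f\circ F_0^{-j}=f(I,\theta-jT\Omega)$ and $\Omega_I=d\Omega/dI$.
On compact subsets of $D^*$, as $j\to\infty$,
\begin{equation}
X_j=-jT\Omega_I\,(Y_\theta)^{[j]}\,\partial_\theta+O(1),\qquad
X_jf^{[j]}=(X_Yf)^{[j]}=O(1) \label{Xj}
\end{equation}
for any fixed smooth $f$. Moreover $f^{[j]}\to\langle f\rangle$ weakly, when
tested against integrable functions of compact support. This follows by expanding
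$f$ in a Fourier series in $\theta$ and using the Riemann--Lebesgue lemma, since
$\Omega_I\ne0$.

\medskip\noindent\textit{Proof of (R1).} Let $u$ be invariant. Then
$(X_j+X_j')u=0$ as a distribution, where $X_j'$ acts on the second variable $z'$.
Test this equation against $\chi(z,z')\,(Y_\theta)^{[j]}(z)$, with
$\chi\in C_c^\infty(D^*\times D^*)$, and divide by $-jT$. By Eq.~(\ref{Xj}),
\[
\iint u\left[\Omega_I(z)(Y_\theta^2)^{[j]}(z)\,\partial_\theta\chi
+\Omega_I(z')(Y_\theta)^{[j]}(z)(Y_\theta)^{[j]}(z')\,
\partial_{\theta'}\chi\right]=O(1/j).
\]
The second term contains a product of two locally bounded, weakly null sequences
in separate variables, so it tends to zero. In the limit,
$\iint u\,\Omega_I\langle Y_\theta^2\rangle\,\partial_\theta\chi=0$. The
coefficient $\Omega_I\langle Y_\theta^2\rangle$ is a smooth nonvanishing function
of $I$, and hence $\partial_\theta u=0$. Likewise $\partial_{\theta'}u=0$. The
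equation for $j=1$ becomes
\[
(Y_\theta)^{[1]}(z)\,\partial_Iu+(Y_\theta)^{[1]}(z')\,\partial_{I'}u=0 .
\]
Multiplying by $(Y_\theta)^{[1]}(z)$ and averaging over both angles gives
$\partial_Iu=0$. Likewise $\partial_{I'}u=0$. So $u$ is constant on each of the
four components of $D^*\times D^*$.

It remains to cross the separatrix $x=\pi$. Along it, $E=2/\cosh t$ for a
suitable origin of time. The value of $Y$ at the point reached at time $s$ is
\[
-2\int_0^T\frac{\sin\omega t}{\cosh(t+s)}\,dt .
\]
This is negative for $s\ge0$, since $1/\cosh$ decreases on $[0,\infty)$, and it
tends to zero as $s\to\infty$. The analytic function $\partial_yY(\pi,y)$
therefore has finitely many zeros in $[0,\pi]$. For $z$ on the open separatrix
the points $F_0^{-j}z$ are distinct, so
\begin{equation}
\text{some $X_j$ is transverse to the separatrix at $z$.} \label{cross}
\end{equation}
For a short time, the flow of this field carries an open set of first tracers
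across the separatrix while the second tracer stays in a prescribed annulus. The
same holds with the tracers exchanged. The four constants are thus equal.\fin

\noindent\textit{Proof of (R2).} Let $\mu$ be an invariant finite measure and
$\bar\mu$ its projection to $\overline D$. We use the following observation
repeatedly. A finite measure invariant under a flow gives no mass to the part of
a hypersurface where the flow is transverse. Indeed, each small piece of that
part has infinitely many disjoint images of equal mass.

\textit{The walls.} On $y=0$ and $y=\pi$ (upper and lower signs), the coordinate
$\zeta=-\cot(x/2)\in\mathbb{R}$ obeys
$\dot\zeta=\pm(\zeta\cos\Phi+\sin\Phi)$. There $F_0$ multiplies $\zeta$ by
$e^{\pm T}$, and
\[
X_Y=\pm\Bigl(\int_0^Te^{\mp t}\sin\omega t\,dt\Bigr)\partial_\zeta
=\pm\frac{\omega(1-e^{\mp T})}{1+\omega^2}\,\partial_\zeta .
\]
So $X_1$ generates the translations of $\zeta$, and the open walls have no mass.

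\textit{The separatrix and the centers.} The open separatrix has no mass, by
(\ref{cross}). At a center, $|\nabla E|=1$ and $DG^t$ is a rotation by $\pm t$.
Hence $|\nabla Y|=|\int_0^Te^{it}\sin\omega t\,dt|$ there. This equals
$2\omega|\sin(\pi/\omega)|/|\omega^2-1|$, or $\pi$ if $\omega=1$, and it is
nonzero for $\omega>1/2$. So $X_1$ does not vanish at the centers, and they have
no mass.

\textit{The degenerate orbits.} Let
\[
\mathcal{N}=\{z\in D^*:(Y_{\theta\theta})^{[j]}(z)=0\text{ for all }j\ge1\}.
\]
Since $\langle Y_{\theta\theta}^2\rangle>0$, this set meets only the countably
many streamlines on which $T\Omega/2\pi$ is rational. At its points
$(Y_\theta)^{[1]}\ne0$ by the Lemma, so $X_1$ is transverse to the streamline.
Therefore $\bar\mu(\mathcal{N})=0$.

\textit{The rest of $D^*$.} Describe a tangent line by its slope
$p=\delta\theta/\delta I$. Under the flow of a stream function $K$,
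\[
\dot p=K_{II}+2K_{I\theta}\,p+K_{\theta\theta}\,p^2 .
\]
For $K=Y^{[j]}$, the lifted field $\widehat X_j$ is transverse to the
hypersurface $1/p=0$ wherever $(Y_{\theta\theta})^{[j]}\ne0$. As
$\bar\mu(\mathcal{N})=0$, this hypersurface has no mass. On compact subsets of
its complement $D^*\times\mathbb{R}$,
\[
\widehat X_j=j^2T^2\Omega_I^2\,(Y_{\theta\theta})^{[j]}\,\partial_p+O(j).
\]
For $\chi\in C_c^\infty(D^*\times\mathbb{R})$, invariance gives
$\int\widehat X_j\bigl(\chi\,(Y_{\theta\theta})^{[j]}\bigr)d\mu=0$. With the
second part of Eq.~(\ref{Xj}), this yields
\[
\int\Omega_I^2\,(Y_{\theta\theta}^2)^{[j]}\,\partial_p\chi\,d\mu=O(1/j).
\]
The Ces\`aro means of $(Y_{\theta\theta}^2)^{[j]}$ are Birkhoff averages of a
continuous function under circle rotations. They converge everywhere to a locally
bounded Borel function $\eta$, which is positive outside $\mathcal{N}$. Thus
$\int\Omega_I^2\eta\,\partial_p\chi\,d\mu=0$ for all $\chi$, and the measure
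$\Omega_I^2\eta\mu$ is invariant under translations of $p$. It is finite over
compact subsets of $D^*$, so it vanishes. Hence $\bar\mu(D^*)=0$, and only
$\Gamma$ remains.\fin

\subsection{Mixing regimes}

\noindent\textit{Proof of the bounds (\ref{mix}) in Theorems 1 and 2.} Fix $m$ as
in the Proposition, large enough that $\beta\le1/8$. In case I put
$\epsilon_0=1/m$. Apply the Proposition repeatedly until fewer than $m$ steps
remain, and bound those steps by Eq.~(\ref{Q}). For $v\in\mathcal{H}_\beta$ we
get
\[
\|Q^nv\|\le e^{6T\sigma^2+\beta}\,e^{-\gamma_0n}\|v\|,\qquad
\gamma_0=\sigma^2/m^2 .
\]
Let $\psi$ be real and bounded, with zero mean. Since $e^{W/4}$ is integrable,
$v=e^{\beta W^\oplus}\psi\otimes\psi$ lies in $\mathcal{H}_\beta$ and
$\|v\|\le C\|\psi\|_\infty^2$. Using $W\ge0$, we obtain
\begin{equation}
\Ex\langle g_n,\psi\rangle^2
=\bigl\langle g_0\otimes g_0,\,e^{-\beta W^\oplus}Q^nv\bigr\rangle
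\le Ce^{-\gamma_0n}\|g_0\|_0^2\,\|\psi\|_\infty^2 . \label{corr}
\end{equation}
The $\psi_k$ are uniformly bounded and $\sum_{k\ne0}\lambda_k^{-2}<\infty$.
Therefore $\Ex\|g_n\|_{-2}^2\le Ce^{-\gamma_0n}\|g_0\|_0^2$. Since
$\|g_n\|_{-1}^2\le\|g_0\|_0\|g_n\|_{-2}$, the first bound in (\ref{mix}) holds
with $\gamma=\gamma_0/4$.

Let $\mathcal{S}_n$ be the Hilbert--Schmidt norm of $g_0\mapsto g_n$ from
$\|\cdot\|_2$ to $\|\cdot\|_{-2}$. By Eq.~(\ref{corr}),
\[
\Ex\mathcal{S}_n^2=\sum_{k,l\ne0}\lambda_k^{-2}\lambda_l^{-2}\,
\Ex\langle\psi_k\circ F_\ba^{-1},\psi_l\rangle^2\le Ce^{-\gamma_0n}.
\]
The same map is an isometry for $\|\cdot\|_0$. Interpolation gives
$\mathcal{M}_n\le\mathcal{S}_n^{1/2}$, and the second bound follows. In case I
all constants depend only on $\omega$, and $\gamma=\sigma^2/(4m^2)$.\fin

\noindent\textit{Proof of necessity in Theorem 1.} Suppose that
$\Ex J_0(a_1)=0$. Near the corner $(0,0)$, Eqs.~(\ref{motion}) show that one
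cycle changes $\log x$ by $-TJ_0(a)+O(|z|)$ and $\log y$ by $TJ_0(a)+O(|z|)$. Fix
$\delta>0$. By the strong law of large numbers, the event
\[
\max_{j\le n}\Bigl|T\sum_{i\le j}J_0(a_i)\Bigr|\le\delta n/2
\]
has probability tending to one. On this event and for large $n$, the square
$D_n=(0,e^{-\delta n})^2$ stays in $(0,2e^{-\delta n/2})^2$ for $n$ cycles. This
follows by induction, since the errors add up to $O(ne^{-\delta n/2})$.

Let $g_0$ be the indicator of $D_n$ minus its mean, so that
$\|g_0\|_0\le e^{-\delta n}$. Fix a smooth $\psi$ of zero mean which equals $1$
near the corner. On the same event, $\langle g_n,\psi\rangle=e^{-2\delta n}$. For
large $n$ we thus have $\Ex\|g_n\|_{-1}\ge c\,e^{-\delta n}\|g_0\|_0$. As
$\delta$ is arbitrary, the first bound in (\ref{mix}) fails for all $C$ and
$\gamma$.\fin

\noindent\textit{Proof of the lower bound in Theorem 2.} Let $P_1=\Ex U_{a_1}$, a
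contraction of $L^2(D)$. Since $\Psi_0\circ F_0=\Psi_0$ and $\Ex a_1=0$, Taylor's
formula gives $\|P_1\Psi_0-\Psi_0\|_0\le C\sigma^2$. Hence
$\|P_1^n\Psi_0-\Psi_0\|_0\le Cn\sigma^2$. For $g_0=\Psi_0$,
\[
\|\Psi_0\|_1\,\Ex\|g_n\|_{-1}\ge\Ex\langle g_n,\Psi_0\rangle
=\langle\Psi_0,P_1^n\Psi_0\rangle\ge\|\Psi_0\|_0^2-C'n\sigma^2 .
\]
The statement follows after decreasing $c$.\fin

\subsection{Periodic protocols}

The condition $\sigma>0$ in Theorem 2 cannot be dropped. Since $\Omega_I\ne0$,
Moser's twist theorem \cite{Moser} provides invariant curves of $F_\epsilon$ for
every small constant amplitude $\epsilon$.

One can nevertheless return to periodic forcing by repeating a random word $\ba$
of length $N$. The stream function (\ref{psic}) then has period $NT$ and belongs
to the general family of Ref.~\cite{Bachelard}. Dolgopyat, Fayad and Okunev
\cite{DFO} study such repetitions on closed surfaces under expansion on average,
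and they control exponentially many periods. Here a one-period estimate already
bounds the islands.

\stmt{Corollary.}{Suppose that (\ref{mix}) holds. With probability at least
$1-Ce^{-\gamma N/2}$, the image under $F_\ba$ of each disc in $D$ of radius
$r=C_0e^{-\gamma N/8}$ meets every such disc. Here $C_0$ is an absolute constant.
In particular, no invariant region of the periodic flow contains one such disc
and avoids another.}

\noindent\textit{Proof.} By Markov's inequality,
$\mathcal{M}_N\le e^{-\gamma N/2}$ with the stated probability. Suppose that the
image of one disc misses another. In each of the two discs, take a bump function
of integral one whose gradient has $L^2$ norm $C_1r^{-2}$. After the means are
subtracted, the correlation of these functions under $F_\ba$ is $-1/|D|$. Thus
$1/|D|\le C_1^2r^{-4}e^{-\gamma N/2}=C_1^2C_0^{-4}$, which is false for large
$C_0$.\fin

\section{Conclusion and perspectives}

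Redrawing one number per cycle makes the barrier-preserving forcing of
Refs.~\cite{Benzekri,Bachelard} an exponential mixer of the entire cell. Within
the range studied there, no search for favorable amplitudes and frequencies is
needed. For $\omega>1/2$ and laws with infinite support, the only obstruction is
a vanishing mean strain $\Ex J_0(a_1)$ at the corners. For weak centered forcing,
mixing takes of the order of $\sigma^{-2}$ cycles, which is the time needed
merely to diffuse across the streamlines.

Our constants come from a compactness argument and are not explicit. We have not
proved that the unmodulated sinusoidal flow is ergodic for any parameters, and
the Corollary bounds the islands of periodic protocols without excluding them.
Frequencies $\omega\le1/2$ and molecular diffusion are not covered. Neither are
no-slip walls, which consist of neutral fixed points. Such points can force
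polynomially slow mixing \cite{BZ}, so that case calls for a different kind of
estimate.

\end{document}
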